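\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{A}{Theorem A}
\newtheorem*{B}{Theorem B}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title[Polyharmonic Bergman projections]
{Polyharmonic Bergman projections and the hierarchy of
Khavinson--Shapiro conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Legg's hierarchy of Khavinson--Shapiro conjectures: in every
dimension and for every order, ellipsoids are the only bounded open
sets, up to removable subsets, whose polyharmonic Bergman projection
preserves polynomials. The same is true for the Dirichlet problem for
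$\Delta^k$, $k\ge2$, and in both statements polynomials may be
replaced by entire functions of finite order.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{The Dirichlet problem with polynomial data}
On an ellipsoid of $\mathbb{R}^n$, the harmonic function that has the
boundary values of a polynomial is again a polynomial. Khavinson and
Shapiro \cite{ks} proved the analogous fact for entire functions (see
\cite{armitage} for the growth of the solutions) and conjectured that
no other bounded domain behaves in this way. The corresponding
assertion for polynomials bears their names as well. Its planar case
has been settled recently.

\begin{A}
Let $\Omega\subset\mathbb{R}^2$ be a bounded domain. If every
polynomial agrees on $\partial\Omega$ with a harmonic polynomial, then
$\Omega$ is the interior of an ellipse.
\end{A}

Theorem A is due to Shao and Zhan \cite{sz} for domains bounded by
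finitely many disjoint Jordan curves, and to Lundberg and Render
\cite{lr2} in general. Both proofs depend on writing a harmonic
polynomial as the real part of a polynomial in one complex variable.
The results available in higher dimensions carry an additional
hypothesis, either on the degrees of the solutions \cite{lr1} or on the
equation of the boundary. Thus, Render \cite{render} proved the
conjecture when the leading form of that equation has a nonconstant
nonnegative factor. In Section 10 of the same paper he treated the
polyharmonic Dirichlet problem, also for a special class of domains.

\subsection{Polyharmonic Bergman projections}
For smooth planar domains, the hypothesis of Theorem A means that the
Bergman projection preserves polynomials \cite{legg}. It is also tied
to finite-term recurrences for orthogonal polynomials \cite{ps}. Legg
looked for a version of this in several variables. He showed that the
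holomorphic Bergman projection does not single out the ellipsoids of
$\mathbb{C}^n$, $n\ge2$, and then considered the orthogonal projection
$B_m$ of $L^2(\Omega)$, $\Omega\subset\mathbb{R}^n$, onto the solutions
of $\Delta^mf=0$. For $m=1$ this is the harmonic Bergman projection.
The next statement is Theorem 5.1 of \cite{legg}.

\begin{B}
If $\Omega\subset\mathbb{R}^n$ is an ellipsoid and $m\ge1$, then $B_m$
maps each polynomial to a polynomial of no larger degree.
\end{B}

Legg proposed the converse statements, one for each $m$, as a hierarchy
of Khavinson--Shapiro conjectures. The purpose of this paper is to
prove all of them, in all dimensions. Nothing is assumed about the
boundary or about the degrees of the projections. We also show that the
ellipsoids are characterized by the invariance of the class of entire
functions of finite order. Both results are contained in Theorem
\ref{main} of Section \ref{bergman}, where we also deduce that
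finite-term recurrences for orthogonal harmonic polynomials
characterize ellipsoids. The tools are collected in Section
\ref{definitions}. In Section \ref{dirichlet} we establish the
corresponding characterizations for the Dirichlet problem for
$\Delta^k$, $k\ge2$. Our method does not reach the classical case
$k=1$, $n\ge3$; see Remark \ref{limits}.

\section{Definitions and auxiliary results}\label{definitions}

\subsection{Polynomials and entire functions}
In what follows $n\ge2$, functions are complex valued, and $C$ denotes
constants which do not depend on the degrees involved. Let $\PP$ be the
space of polynomials in $n$ variables and $\PP_j$ the subspace of those
of degree at most $j$. For an entire function $f=\sum c_\alpha
z^\alpha$ on $\mathbb{C}^n$, we write $f_\nu$ for its homogeneous part
of degree $\nu$ and set
$$
\|f\|_R=\Big(\sum|c_\alpha|^2R^{2|\alpha|}\Big)^{1/2},\qquad
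\|f\|=\|f\|_1,\qquad M(f,R)=\max_{|z_1|,\dots,|z_n|\le R}|f(z)|.
$$
We have $\|f\|_R\le M(f,R)$ and, for $p\in\PP_j$,
$M(p,R)\le(j+1)^{n/2}\|p\|_R$.

Let $\|\cdot\|_*$ be the sup norm on a fixed polydisk, in any complex
linear coordinates, or the $L^2$ norm on a fixed bounded open subset of
$\mathbb{R}^n$. Then
\begin{equation}\label{norms}
C^{-j-1}\|p\|\le\|p\|_*\le C^{j+1}\|p\|,\qquad p\in\PP_j,
\end{equation}
as one sees from Cauchy's inequalities, or by expanding $p$ in products
of Legendre polynomials on a cube. For homogeneous polynomials,
\eqref{norms} also holds for the norm $\|\cdot\|_{\mathbb S}$ of
$L^2(\mathbb S)$, where $\mathbb S$ is the unit sphere of
$\mathbb{R}^n$.

For $\rho\in\mathbb{N}$, let $\FF_\rho$ be the Banach space of entire
functions with
$$
[f]_\rho=\sup_{R>0}M(f,R)\,e^{-R^\rho}<\infty .
$$
The union $\FF$ of these spaces is the class of entire functions of
finite order. Equivalently, $f\in\FF$ if and only if there is
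$\delta>0$ such that $\|f_\nu\|\le\nu^{-\delta\nu}$ for all large
$\nu$. Both $\PP$ and $\FF$ are invariant under differentiation and
under multiplication by polynomials.

\begin{lem}\label{onto}
The Laplacian maps $\PP_{j+2}$ onto $\PP_j$ and $\FF$ onto $\FF$.
\end{lem}

\begin{proof}
Write $\Delta=\Delta'+\partial_n^2$, let $I$ denote integration from
$0$ in the last variable, and put $Jp=\sum_{i\ge0}(-\Delta')^iI^{2i+2}p$
for $p\in\PP$. Then $\Delta Jp=p$. If $p$ is a monomial of degree
$\nu$, then $Jp$ is homogeneous of degree $\nu+2$ and the moduli of its
coefficients add up to at most $\sum_i\binom{\nu}{2i}\le2^\nu$.
Therefore $\sum_\nu Jf_\nu\in\FF$ whenever $f\in\FF$.
\end{proof}

Fix $k\ge1$ and call $h$ $k$-harmonic if $\Delta^kh=0$. The homogeneous
parts of an entire $k$-harmonic function are $k$-harmonic. Let $\HH_j$
be the space of $k$-harmonic elements of $\PP_j$, and $\RR_{j,D}$ the
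space of elements of $\PP_j$ whose degree in the last variable is less
than $D$. Their dimensions are $\dim\PP_j-\dim\PP_{j-2k}$ and
$\dim\PP_j-\dim\PP_{j-D}$, so that
\begin{equation}\label{dims}
\dim\HH_j\sim\frac{2k\,j^{n-1}}{(n-1)!},\qquad
\dim\RR_{j,D}\sim\frac{D\,j^{n-1}}{(n-1)!},\qquad j\to\infty.
\end{equation}

The following criterion of algebraicity is classical (cf.
\cite{stoll}). For the facts on analytic sets that we use, see
\cite{chirka}.

\begin{lem}\label{algebraic}
Let $\Psi$ be entire with $\Psi(0)\ne0$. Suppose that the number of
zeros of $t\mapsto\Psi(tz)$, counted with multiplicity, is bounded
independently of $z\in\mathbb{C}^n$. Then the zero set of $\Psi$ is the
zero set of a polynomial.
\end{lem}

\begin{proof}
Let $D$ be the largest number of zeros; we may take $D\ge1$. List the
reciprocals of the zeros of $t\mapsto\Psi(tz)$, complete the list with
zeros up to length $D$, and let $\sigma_1(z),\dots,\sigma_D(z)$ be its
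elementary symmetric functions. They are continuous by Hurwitz's
theorem. Near a point where $\sigma_D\ne0$ all the $D$ zeros remain
bounded, so the $\sigma_i$ are holomorphic there by the residue
theorem. Rad\'o's theorem shows that $\sigma_D$ is entire, and then
Riemann's extension theorem shows that every $\sigma_i$ is entire.
Since $\sigma_i(\lambda z)=\lambda^i\sigma_i(z)$, these functions are
polynomials. Finally, $\Psi(z)=0$ if and only if
$1+\sum_i(-1)^i\sigma_i(z)=0$.
\end{proof}

\subsection{The polyharmonic Dirichlet problem}
Let $\Omega\subset\mathbb{R}^n$ be a nonempty bounded open set and
$\chi$ its indicator function. We regard $H^k_0(\Omega)$ as the closure
of $C_c^\infty(\Omega)$ in the Sobolev space $H^k(\mathbb{R}^n)$. It is
invariant under multiplication by functions of
$C^\infty(\mathbb{R}^n)$. By the inequality of Poincar\'e and the Riesz
representation theorem, for each $g\in L^2(\Omega)$ there is a unique
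$u=G_kg\in H^k_0(\Omega)$ with $\Delta^ku=g$ in $\Omega$. The operator
$G_k$ is bounded and depends only on the space $H^k_0(\Omega)$. If $f$
is entire,
$$
S_kf=f-G_k\Delta^kf
$$
is the solution of the Dirichlet problem with data $f$: it is
$k$-harmonic in $\Omega$, and its derivatives of order less than $k$
agree on the boundary with those of $f$ in the Sobolev sense.

A function on $\Omega$ is said to be entire, or to belong to $\PP$ or
to $\FF$, if it coincides almost everywhere in $\Omega$ with a function
of that kind. The latter is unique and is denoted by the same symbol.
By Lemma \ref{onto}, $S_k$ preserves one of the classes $\PP$, $\FF$ if
and only if $G_k$ does.

We say that $\Omega$ is an \emph{ellipsoid modulo $H^k$} if
$H^k_0(\Omega)=H^k_0(\EE)$ for some open ellipsoid $\EE$. Then
$\Omega\subset\EE$ and $\EE\setminus\Omega$ has measure zero. It
follows that $\Omega=\EE$ if $\Omega$ is the interior of its closure,
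in particular if it is a Lipschitz domain. By the Sobolev embedding,
$\Omega=\EE$ also holds whenever $2k>n$.

The next lemma is known in substance (cf. \cite{armitage,ks,render}).

\begin{lem}\label{direct}
If $\Omega$ is an ellipsoid modulo $H^k$, then
$G_k\PP_j\subset\PP_{j+2k}$ for all $j$, and $G_k\FF\subset\FF$.
\end{lem}

\begin{proof}
We may take $\Omega=\{\psi>0\}$ with $\psi$ quadratic. As
$\psi^kq\chi\in H^k_0(\Omega)$ for $q\in\PP$, the map
$q\mapsto\Delta^k(\psi^kq)$ of $\PP_j$ into itself is injective. It is
therefore onto, which gives the first assertion. For $f\in\FF$, the
boundedness of $G_k$ and \eqref{norms} now yield
$$
M(G_kf_\nu,R)\le(CR)^{\nu+2k}\|f_\nu\|,\qquad R\ge1.
$$
Hence $\sum_\nu G_kf_\nu$ converges to a function of $\FF$, which
equals $G_kf$ in $\Omega$.
\end{proof}

\subsection{The complexified boundary}

\begin{lem}\label{boundary}
Suppose that $G_k1$ is entire. Then there is an analytic set
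$V\subset\mathbb{C}^n$ of pure dimension $n-1$, invariant under complex
conjugation, with the following properties.
\begin{itemize}
\item[i)] If $u$ is entire and $u\chi\in H^k_0(\Omega)$, then
$\partial^\alpha u=0$ on $V$ for $|\alpha|<k$.
\item[ii)] If $V$ is the zero set of a real polynomial of degree at
most two, then $\Omega$ is an ellipsoid modulo $H^k$.
\end{itemize}
\end{lem}

\begin{proof}
Let $E\subset\mathbb{R}^n$ be the support of the distribution
$\nabla\chi$, and let $X$ be the set of common zeros of all the entire
functions that vanish on $E$. It is an analytic set, invariant under
conjugation. If $u$ is as in i), approximation by test functions shows
that $\partial^\alpha(u\chi)=\chi\,\partial^\alpha u$ for $|\alpha|\le
k$. By Leibniz's rule, $(\partial^\alpha u)\nabla\chi=0$ for
$|\alpha|<k$. These derivatives thus vanish on $E$, and so on $X$.
Taking $u=G_k1$, we see that $X\ne\mathbb{C}^n$. Let $V$ be the union
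of the irreducible components of $X$ of dimension $n-1$. Then i) holds.

The set $X\setminus V$ is covered by countably many holomorphic graphs,
each over at most $n-2$ of the coordinates. Its real points therefore
form a set of zero $(n-1)$-dimensional Hausdorff measure. Removing a
relatively closed set of this kind does not disconnect a domain. Hence,
for each component $W$ of $\mathbb{R}^n\setminus V$, the set
$W\setminus E$ is connected and has full measure in $W$, and $\chi$ is
constant almost everywhere in $W$. The constant is zero if $W$ is
unbounded. In particular, some component $\EE$ is bounded and
$V\ne\emptyset$.

Now let $V=\{\psi=0\}$ with $\psi$ real of degree at most two. After a
change of sign, $\psi$ has a positive maximum over $\EE$ at a point
$a$. So $\psi(a+x)=\psi(a)-Q(x)$, where $Q$ is a nonnegative quadratic
form. It is definite because $\EE$ contains no line. Thus $\EE$ is an
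ellipsoid, it is the only bounded component, and $\chi$ is its
indicator function almost everywhere. Since $\Omega$ is open,
$\Omega\subset\EE$.

Let $u$ be the entire function $G_k1$ and let $c$ be the constant
$\Delta^k\psi^k$. The function $(\psi^k-cu)\chi$ lies in $H^k_0(\EE)$
and is $k$-harmonic in $\EE$, so it is zero. Consequently
$\psi^k\chi\in H^k_0(\Omega)$. Every $\varphi\in C_c^\infty(\EE)$ is
the product of $\psi^k\chi$ and the smooth function $\varphi/\psi^k$,
and so it belongs to $H^k_0(\Omega)$. This proves ii).
\end{proof}

Since the second Cousin problem is solvable in $\mathbb{C}^n$, the set
$V$ is the zero set of an entire function $\Psi$ that vanishes simply
at the regular points of $V$. By i), $\Psi^k$ divides every entire $u$
with $u\chi\in H^k_0(\Omega)$. If $V$ is algebraic, we can take for
$\Psi$ a square-free polynomial. It is unique up to a constant factor
and, by the symmetry of $V$, may be chosen real.

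\subsection{Division by a power of a polynomial}\label{division}
Let $\psi$ be a real polynomial of degree $d\ge1$ with leading form
$\psi_d$. After a rotation and a multiplication by a constant, the
coefficient of $x_n^d$ is $1$. For $f\in\PP$, let $Tf$ and $T_0f$ be
the remainders of $f$ on division by $\psi^k$ and by $\psi_d^k$,
respectively, as polynomials in $x_n$. The operator $T$ does not raise
the total degree and, if $f$ is homogeneous of degree $\nu$, then
$(Tf)_\nu=T_0f$.

Part ii) below is a quantitative form of the orthogonality argument of
Brelot and Choquet \cite{bc}, which Render \cite{render} developed for
polyharmonic polynomials with a nonnegative factor. What matters here
is that, for $k\ge2$, the form $\psi_d^k$ has such a factor whatever
$\psi$ may be.

\begin{lem}\label{remainder}
Let $k\ge2$ and $d\ge3$. There is a constant $A\ge2$ such that the
following holds for all $R\ge1$ and all integers $\nu,N\ge0$.
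\begin{itemize}
\item[i)] $\|Tf\|_R\le A^\nu\|f\|_R$ for every $f\in\PP_\nu$.
\item[ii)] $\|h\|\le A^\nu\|T_0h\|$ for every homogeneous $k$-harmonic
polynomial $h$ of degree $\nu$.
\item[iii)] If $\HH_N$ and $\PP_N$ are given the Hilbert norm
$\|\cdot\|_R$, the product of the singular values of
$T:\HH_N\to\PP_N$ is at least $A^{-N\dim\HH_N}$.
\end{itemize}
\end{lem}

\begin{proof}
Both $T$ and $T_0$ fix the constants, so in i) and ii) it is enough to
obtain the factor $C^{\nu+1}$.

Write $\psi^k=x_n^{kd}-\phi$. One obtains $Tf$ from $f$ in at most
$\nu$ rounds, each of which replaces every monomial $x^\alpha x_n^{kd}$
by $x^\alpha\phi$. As $\deg\phi\le kd$ and $R\ge1$, a round multiplies
the norm $\sum|c_\alpha|R^{|\alpha|}$ by at most a constant independent
of $R$. On $\PP_\nu$, that norm lies between $\|\cdot\|_R$ and
$(\nu+1)^{n/2}\|\cdot\|_R$. This gives i).

For ii), put $l=\lfloor k/2\rfloor\ge1$ and $r=T_0h$. Then
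$$
h=\psi_d^{2l}\,w+r,
$$
where $w$ is zero or homogeneous of degree $\nu-2ld$. By Almansi's
expansion \cite{acl}, the restriction of $h$ to $\mathbb S$ is a sum of
spherical harmonics of degrees $\nu-2i$, $0\le i\le k-1$. Since
$ld\ge3l>k-1$, it is orthogonal to $w$. As $\psi_d$ is real, we get
$$
\|\psi_d^lw\|_{\mathbb S}^2=-\int_{\mathbb S}r\,\overline w
\le\|r\|_{\mathbb S}\,\|w\|_{\mathbb S}.
$$
Applying \eqref{norms} to a ball on which $|\psi_d|$ is bounded away
from zero, we find $\|w\|_{\mathbb S}\le
C^{\nu+1}\|\psi_d^lw\|_{\mathbb S}$. Hence $\|\psi_d^lw\|_{\mathbb
S}\le C^{\nu+1}\|r\|_{\mathbb S}$. A bound of the same form follows for
$\|h\|_{\mathbb S}$, and \eqref{norms} gives ii).

For iii), let $\pi$ be the orthogonal projection of $\PP_N$ onto
$T_0\HH_N$. The spaces $\HH_N$ and $T_0\HH_N$ are the orthogonal sums
of their homogeneous parts. With respect to these decompositions,
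$\pi T:\HH_N\to T_0\HH_N$ is block triangular, and its diagonal blocks
are the restrictions of $T_0$. By ii) and homogeneity, these blocks are
invertible, with singular values at least $A^{-N}$ for every $R$. So
$|\det\pi T|\ge A^{-N\dim\HH_N}$ in orthonormal bases. The singular
values of $T$ are not smaller than those of $\pi T$.
\end{proof}

By i), the formula $Tf=\sum_\nu Tf_\nu$ extends $T$ to a continuous
operator on the space of entire functions. The extension annihilates
every entire multiple of $\psi^k$.

\section{Polynomial and entire solutions of the Dirichlet problem}
\label{dirichlet}

From now on $\Omega$ is an arbitrary nonempty bounded open subset of
$\mathbb{R}^n$. We show that, for $k\ge2$, one polynomial solution is
enough to identify an ellipsoid. For $n=k=2$ the function in question
is the deflection of a clamped plate under a uniform load.

\begin{thm}\label{thdirichlet}
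Let $k\ge2$. The following conditions are equivalent.
\begin{itemize}
\item[i)] $\Omega$ is an ellipsoid modulo $H^k$.
\item[ii)] $S_kf$ is a polynomial for every polynomial $f$.
\item[iii)] $G_k1$ is a polynomial.
\item[iv)] $S_kf$ is entire of finite order for every entire function
$f$ of finite order.
\end{itemize}
\end{thm}

\begin{proof}
By Lemmas \ref{onto} and \ref{direct}, i) implies ii) and iv), and ii)
implies iii). The remaining implications are proved in four steps. The
first one deduces i) from iii). In the other three we assume iv). We
estimate how fast the Taylor series of the solutions converge, use this
to show that the set $V$ of Lemma \ref{boundary} is algebraic, and then
bound its degree. All the conditions are invariant under rigid motions.

1. Assume that $u=G_k1$ is a polynomial, and choose the origin so that
$u(0)\ne0$. The function $\Psi$ divides $u$, so $V$ is algebraic by
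Lemma \ref{algebraic}. Let $\psi$ be its real square-free equation and
suppose that $d=\deg\psi\ge3$. Since $\psi^k$ divides $u$, the degree
$\nu$ of $u$ is at least $3k$. It follows from $\Delta^ku=1$ that
$u_\nu$ is $k$-harmonic. Moreover $T_0u_\nu=(Tu)_\nu=0$. Part ii) of
Lemma \ref{remainder} gives $u_\nu=0$, which is impossible. Hence
$d\le2$, and i) follows from Lemma \ref{boundary}.

2. Assume iv). The sets
$$
\{f\in\FF_1:\ [S_kf]_\rho\le\rho\},\qquad\rho\in\mathbb{N},
$$
are convex and symmetric, and they cover $\FF_1$. They are closed, by
Montel's theorem and the continuity of $S_k:\FF_1\to L^2(\Omega)$.
Baire's theorem provides $\rho$ such that $[S_kf]_\rho\le C[f]_1$ for
all $f\in\FF_1$.

Let $p\in\PP_j$ and $h=S_kp$. As $[p]_1\le(j+1)^{n/2}j^j\|p\|$, we have
$[h]_\rho\le j^{2j}\|p\|$ when $j$ is large. Put $K=4\rho$. Using
$\|h_\nu\|\le r^{-\nu}M(h,r)$ with $r=\nu^{1/\rho}$, we obtain
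$$
\|h_\nu\|\le j^{2j}e^\nu\nu^{-\nu/\rho}\|p\|
\le e^\nu\nu^{-\nu/(2\rho)}\|p\|,\qquad\nu>Kj.
$$
Therefore, for each $R\ge1$ there is $j_0(R)$ such that
\begin{equation}\label{tail}
\sum_{\nu>Kj}R^\nu\,\|(S_kp)_\nu\|\le R^{-j}\|p\|,\qquad
p\in\PP_j,\quad j\ge j_0(R).
\end{equation}
Note that $K$ does not depend on $R$.

By iv) and Lemma \ref{onto}, $G_k1$ is entire, so $V$ and $\Psi$ are
defined. Since $p-S_kp=G_k\Delta^kp$,
\begin{equation}\label{divides}
\Psi^k\ \text{ divides }\ p-S_kp,\qquad p\in\PP.
\end{equation}

3. Choose the origin outside $V$, and fix an integer $D>2kK^{n-1}$. We
claim that $\Psi$ has fewer than $D$ zeros on each complex line through
the origin. By Lemma \ref{algebraic}, this implies that $V$ is
algebraic.

Suppose that some line contains at least $D$ zeros, counted with
multiplicity, and take complex linear coordinates $y=(y',y_n)$ in which
it is given by $y'=0$. There is a closed polydisk
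$\Pi=\Pi'\times\{|y_n|\le b\}$ centered at the origin such that, for
all $y'\in\Pi'$, the function $\Psi(y',\cdot)$ has no zeros on
$|y_n|=b$ and has the same number $D'\ge D$ of zeros in $|y_n|<b$. Let
$w(y',\cdot)$ be the monic polynomial with those zeros.

For large $j$, \eqref{dims} shows that the elements of $\PP_j$ of
degree less than $D$ in $y_n$ form a space of dimension greater than
$\dim\HH_{Kj}$. That space thus contains a polynomial $p$ with
$\|p\|=1$ such that $h=S_kp$ has no terms of degree at most $Kj$. By
\eqref{divides}, $p(y',\cdot)$ is the interpolation polynomial of
$h(y',\cdot)$ at the zeros of $w(y',\cdot)$. Hermite's formula reads
$$
p(y',y_n)=\frac1{2\pi i}\int_{|t|=b}
\frac{w(y',t)-w(y',y_n)}{t-y_n}\,\frac{h(y',t)}{w(y',t)}\,dt .
$$
By compactness the zeros stay at a positive distance from $|t|=b$.
Hence $\max_\Pi|p|\le C\max_\Pi|h|$, and \eqref{norms} gives
$$
\max_\Pi|h|\ge C_1^{-j-1},
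$$
with $C_1$ independent of $j$. On the other hand, fix $R>C_1$ so large
that $\max_\Pi|g|\le R^\nu\|g\|$ for all $g\in\PP_\nu$, $\nu\ge1$. Then
\eqref{tail} gives $\max_\Pi|h|\le R^{-j}$ for $j\ge j_0(R)$. The two
bounds are incompatible for large $j$, and the claim is proved.

4. Let $\psi$ be the real square-free equation of $V$ and suppose that
$d=\deg\psi\ge3$. Choose the coordinates as in Subsection
\ref{division}; step 2 applies to them as well. Fix
$\varepsilon\in(0,1)$ such that
$$
\gamma=kd-2k(1+\varepsilon)^{n-1}>0 .
$$
Let $R>1$ be arbitrary, let $j\ge j_0(AR)$ be large, and put $N=Kj$.

For $p\in\RR_{j,kd}$, denote by $p^*\in\HH_N$ the Taylor polynomial of
degree $N$ of $S_kp$. By \eqref{divides} we have $TS_kp=Tp=p$. So part
i) of Lemma \ref{remainder} and \eqref{tail} yield
$$
\|Tp^*-p\|_R\le\sum_{\nu>N}(AR)^\nu\|(S_kp)_\nu\|\le\tfrac12\|p\|.
$$
In consequence,
\begin{equation}\label{twosided}
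\|Tp^*\|_R\le2R^j\|p\|,\qquad
\|p^*\|\ge A^{-N}\|Tp^*\|\ge\tfrac12A^{-N}\|p\|.
\end{equation}
In particular, the linear map $p\mapsto p^*$ is injective. Let $L$ be
the space of those $p^*$ that have no terms of degree at most
$(1+\varepsilon)j$. By \eqref{dims},
\begin{equation}\label{many}
\dim L\ge\dim\RR_{j,kd}-\dim\HH_{\lfloor(1+\varepsilon)j\rfloor}
=(\gamma+o(1))\,\frac{j^{n-1}}{(n-1)!}.
\end{equation}
For $p^*\in L$ we have $\|p^*\|_R\ge R^{(1+\varepsilon)j}\|p^*\|$, and
\eqref{twosided} gives
\begin{equation}\label{small}
\|Tp^*\|_R\le4A^NR^{-\varepsilon j}\,\|p^*\|_R .
\end{equation}

Take a basis of $\HH_N$ that is orthonormal for $\|\cdot\|_R$ and
contains a basis of $L$. By Hadamard's inequality, the product of the
singular values of $T$ on $\HH_N$ does not exceed the product of the
norms of the images of the basis vectors. Using \eqref{small} and parts
i) and iii) of Lemma \ref{remainder}, we arrive at
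$$
A^{-N\dim\HH_N}\le A^{N\dim\HH_N}\,\big(4R^{-\varepsilon j}\big)^{\dim L},
$$
that is,
$$
(\varepsilon j\log R-\log4)\dim L\le2N\dim\HH_N\,\log A .
$$
Divide by $j^n/(n-1)!$ and let $j\to\infty$. In view of \eqref{dims}
and \eqref{many},
$$
\gamma\,\varepsilon\log R\le4kK^n\log A .
$$
The numbers $\gamma,\varepsilon,K,A$ do not depend on $R$, so this
fails for large $R$. Therefore $d\le2$, and Lemma \ref{boundary} gives
i).
\end{proof}

A count of dimensions was used by Lundberg and Render \cite{lr1} for
polynomial solutions whose degree exceeds that of the data by a bounded
amount. In step 4, the estimate of the determinant takes the place of
such a restriction.

\begin{rem}\label{limits}
The hypothesis $k\ge2$ enters only through Lemma \ref{remainder}. Parts
ii) and iii) of that lemma are false for $k=1$, as the harmonic
polynomial $\psi=\operatorname{Re}(x_1+ix_2)^3$ shows. Thus the
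conjecture for the Laplacian in dimension $n\ge3$ is not decided here.
Nor do we know whether the words ``of finite order'' can be deleted
from iv); they were needed to make $K$ independent of $R$.
\end{rem}

\section{Bergman projections}\label{bergman}

Let $\mathcal{A}_m(\Omega)$ be the closed subspace of $m$-harmonic
functions of $L^2(\Omega)$, so that $B_m$ is the orthogonal projection
onto $\mathcal{A}_m(\Omega)$. For every entire function $f$,
\begin{equation}\label{formula}
B_mf=f-\Delta^mG_{2m}\Delta^mf
\end{equation}
(cf. \cite{legg}, Section 5). Indeed, the right-hand side belongs to
$\mathcal{A}_m(\Omega)$, and $\Delta^mu$ is orthogonal to
$\mathcal{A}_m(\Omega)$ for $u\in C_c^\infty(\Omega)$, hence for $u\in
H^{2m}_0(\Omega)$.

A hypothesis on $B_m$ thus concerns only $\Delta^mu$, where $u$ solves
a Dirichlet problem, and does not by itself provide an equation for the
boundary. We recover $u$ by applying the hypothesis to its products
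with the powers of a coordinate.

\begin{thm}\label{main}
Let $\Omega\subset\mathbb{R}^n$, $n\ge2$, be a nonempty bounded open
set and let $m\ge1$. The following conditions are equivalent.
\begin{itemize}
\item[i)] $\Omega$ is an ellipsoid modulo $H^{2m}$.
\item[ii)] $B_m$ maps polynomials to polynomials.
\item[iii)] $B_m$ maps entire functions of finite order to entire
functions of finite order.
\end{itemize}
If $\Omega$ is the interior of its closure, or if $n<4m$, they hold if
and only if $\Omega$ is an ellipsoid.
\end{thm}

\begin{proof}
By \eqref{formula} and Lemma \ref{direct}, i) implies ii) and iii).
Conversely, let $\mathcal{C}$ be one of the classes $\PP$, $\FF$, and
suppose that $B_m\mathcal{C}\subset\mathcal{C}$. Set
$$
\mathcal{U}=G_{2m}\mathcal{C}
=\{u\in H^{2m}_0(\Omega):\ \Delta^{2m}u\in\mathcal{C}\},
$$
the derivatives being taken in $\Omega$. By elliptic regularity, the
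elements of $\mathcal{U}$ are smooth in $\Omega$.

Let $u\in\mathcal{U}$. Lemma \ref{onto} provides $f\in\mathcal{C}$ with
$\Delta^mf=\Delta^{2m}u$. Then $u=G_{2m}\Delta^mf$, and \eqref{formula}
shows that
\begin{equation}\label{half}
\Delta^mu=f-B_mf\in\mathcal{C}.
\end{equation}
Now $x_1u\in H^{2m}_0(\Omega)$ and, by \eqref{half},
$$
\Delta^{2m}(x_1u)=x_1\Delta^{2m}u+4m\,\partial_1\Delta^{m-1}(\Delta^mu)
\in\mathcal{C}.
$$
So $\mathcal{U}$ is invariant under multiplication by $x_1$. Applying
\eqref{half} to $x_1^iu$, we get $\Delta^m(x_1^iu)\in\mathcal{C}$ for
all $i\ge0$. Finally,
$$
\sum_{i=0}^{2m}\binom{2m}{i}(-x_1)^{2m-i}\,\Delta^m(x_1^iu)=(2m)!\,u
\qquad\text{in }\Omega,
$$
because at a point $a$ the left-hand side equals the value at $x=a$ of
$\Delta^m\big((x_1-a_1)^{2m}u\big)$. Hence $u\in\mathcal{C}$.

We have proved that $G_{2m}$, and with it $S_{2m}$, preserves
$\mathcal{C}$. Theorem \ref{thdirichlet} with $k=2m\ge2$ gives i). The
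last assertion follows from the comments preceding Lemma \ref{direct}.
\end{proof}

Combining this with Theorem B, we see that a projection $B_m$ which
preserves polynomials never raises their degree.

For $m=1$ it is enough to test a smaller family of polynomials. This
leads to a counterpart in $\mathbb{R}^n$ of the characterization of
ellipses by finite-term recurrences for Bergman polynomials (see
\cite{ps} and \cite[Corollary 5.2]{lr2}). Let $e_0,e_1,\dots$ be
obtained by orthonormalizing in $L^2(\Omega)$ a basis of homogeneous
harmonic polynomials arranged by increasing degree, and set
$$
a_{ij}=\int_\Omega x_1\,e_i(x)\,\overline{e_j(x)}\,dx .
$$

\begin{cor}\label{recurrence}
Let $\Omega\subset\mathbb{R}^n$ be a bounded domain such that the
harmonic polynomials are dense in $\mathcal{A}_1(\Omega)$. Every row of
the matrix $(a_{ij})$ has finitely many nonzero entries if and only if
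$\Omega$ is an ellipsoid modulo $H^2$. In that case $a_{ij}=0$ whenever
$|\deg e_i-\deg e_j|>1$.
\end{cor}

\begin{proof}
By density, $B_1(x_1e_i)=\sum_ja_{ij}e_j$. If $\Omega$ is an ellipsoid
modulo $H^2$, this is a harmonic polynomial of degree at most $\deg
e_i+1$, by \eqref{formula} and Lemma \ref{direct}. As the matrix is
Hermitian, it has the stated form.

Conversely, suppose that the rows are finite. Then $B_1(x_1h)\in\PP$
for every harmonic polynomial $h$. Given a harmonic polynomial $g$,
write $x=(x_1,x'')$, choose a polynomial $q(x'')$ with $\Delta
q=-\partial_1g(0,x'')$, and put
$$
2h=\int_0^{x_1}g(t,x'')\,dt+q(x'').
$$
Then $h$ is harmonic and $\Delta(x_1h)=g$. By \eqref{formula},
\begin{equation}\label{harmonicload}
\Delta G_2g=x_1h-B_1(x_1h)\in\PP .
\end{equation}
Let $u=G_21$. By \eqref{harmonicload}, $v=\Delta u$ is a polynomial,
and $\Delta v=1$. For $1\le i\le n$, the function
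$\Delta^2(x_iu)=x_i+4\partial_iv$ is therefore a harmonic polynomial.
Applying \eqref{harmonicload} to it, we find that
$\Delta(x_iu)=x_iv+2\partial_iu$ is a polynomial. Thus all the first
derivatives of $u$ are polynomials. Since $\Omega$ is connected, $u$ is
a polynomial too, and Theorem \ref{thdirichlet} applies.
\end{proof}

\end{document}
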